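\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\kb}{\bar{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
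\newcommand{\Gid}{\operatorname{Gid}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qcoh}{\mathfrak{Qcoh}}

\begin{document}

\title[Grothendieck categories without Gorenstein injective envelopes]{Grothendieck categories without\\ Gorenstein injective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every module over every ring has a Gorenstein injective envelope. We show that this theorem does not extend to Grothendieck categories, neither to locally finite ones nor to categories of quasi-coherent sheaves. For an affine group scheme $G$ of finite type over a field, we prove that $G$-modules have Gorenstein injective (pre)envelopes exactly when the characteristic is zero or $G$ has no additive subgroup over the algebraic closure. The same condition decides whether $G$-modules form a Gorenstein category. We also construct a two-dimensional quasi-compact and quasi-separated scheme carrying a finitely presented sheaf without a Gorenstein injective preenvelope. In all the counterexamples, some countable product of Gorenstein injective objects is not Gorenstein injective.
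\end{abstract}

\maketitle


\section*{Introduction}

This article concerns the following problem: \emph{does every object of a Grothendieck category have a Gorenstein injective envelope, or at least a preenvelope?} Injective envelopes exist in any such category, and the definition of Gorenstein injective objects, due to Enochs and Jenda \cite{EJ}, involves nothing but injective objects. So the question makes sense in full generality.

For modules, the answer is affirmative. Enochs, Jenda and Xu \cite{EJX} treated Iwanaga-Gorenstein rings, and Enochs and L\'opez-Ramos \cite{EL} obtained preenvelopes over noetherian rings. Finally, \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite{SS} proved that over an arbitrary ring the Gorenstein injective modules are enveloping and form the right half of a complete cotorsion pair.

Beyond modules, the positive results come with additional hypotheses. Krause \cite[\S 7]{Krause} constructs special preenvelopes in locally noetherian Grothendieck categories whose derived category is compactly generated, and this covers separated noetherian schemes. Enochs, Estrada and Garc\'ia Rozas \cite{EEG} do so in Gorenstein categories, which by definition have a generator of finite projective dimension. We also recall a recent preprint of Estrada and Gillespie that ties the completeness of the cotorsion pair to the existence of ``Tate trivial'' generators, and covers quasi-compact semi-separated schemes. (We mention that preprint from memory and use nothing from it, but our Definition \ref{def:obstructed} is close to it in spirit.)

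We answer the general question in the negative, and we settle it completely for representations of algebraic groups. Below, $\Ga$ is the additive group and $G_r$ is the $r$-th Frobenius kernel of $G$. \\

\noindent{\bf Theorem A.} Let $G$ be an affine group scheme of finite type over a field $k$.
\begin{enumerate}
\item If $k$ has characteristic zero, then every Gorenstein injective $G$-module is injective.
\item If $k$ has positive characteristic and $G_{\kb}$ has no subgroup isomorphic to $\Ga$, then every $G$-module is Gorenstein injective.
\item In all the remaining cases, no $G$-module with a nonzero finite-dimensional quotient has a Gorenstein injective preenvelope. Moreover, each $k[G/G_r]$ is Gorenstein injective, but $\prod_{r \geq 1} k[G/G_r]$ is not. \\
\end{enumerate}

For instance, the trivial representation of ${\rm SL}_2$ in characteristic $p$ has no Gorenstein injective preenvelope. Since $G$-modules are the quasi-coherent sheaves on the stack $BG$, Krause's theorem fails for smooth noetherian stacks. Our second result shows that it also fails for schemes once the noetherian and separation hypotheses are weakened to the usual ones. \\

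\noindent{\bf Theorem B.} Over every field there exist a quasi-compact and quasi-separated scheme $X$ of dimension two, and a finitely presented sheaf on $X$ that has no Gorenstein injective preenvelope in $\Qcoh(X)$. The Gorenstein injective objects of $\Qcoh(X)$ are not closed under countable products. \\

In Theorem A (3) and in Theorem B it follows that the Gorenstein injective objects are not the right half of any cotorsion pair, nor the fibrant objects of any model structure.

The closest earlier example is Neeman's \cite{Neeman}: a locally noetherian Grothendieck category in which a product of acyclic complexes of injectives is not acyclic. Our counterexamples exhibit this phenomenon for \emph{totally} acyclic complexes. The dividing line in Theorem A is the one found by Hall and Rydh \cite{HR} for the compact generation of the derived category of $BG$; see also Hall, Neeman and Rydh \cite{HNR}. Parts (1) and (2) rest on classical facts, the second being essentially Donkin's description of the groups that have projective modules \cite{Donkin}. We include proofs valid over any field. The scheme in Theorem B is a thickened version of the plane with two origins, the basic case of Sl\'avik and \v{S}\v{t}ov\'i\v{c}ek's theorem on the absence of flat generators \cite{SlS}. To our knowledge, Theorem A (3), the classification in Corollary \ref{coro:classification}, and Theorem B are new.


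\subsection*{Organization}

Section \ref{sec:prelims} collects the properties of Gorenstein injective objects that we need. In Section \ref{sec:obstruction} we introduce obstructed objects, and show in Proposition \ref{prop:obstruction} that a single such object rules out preenvelopes, cotorsion pairs and model structures. Section \ref{sec:groups} deals with algebraic groups. There the obstruction comes from the growth of projective modules over Frobenius kernels, and Theorem A is the union of Theorem \ref{theo:bad} and Propositions \ref{prop:char0} and \ref{prop:frobenius}. In Section \ref{sec:schemes} the obstruction comes from a section on the punctured plane that cannot be lifted, and Theorem B is proved as Theorem \ref{theo:scheme}.


\subsection*{Notations and conventions}

Throughout, $\mcC$ is a Grothendieck category, and products are taken in the category under consideration. We write $k$ for a field and $\kb$ for an algebraic closure. The two categories that we study are:
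\begin{itemize}
\item the category $\Rep(G)$ of rational $G$-modules, that is, of $k[G]$-comodules, where $G$ is an affine group scheme of finite type over $k$, not necessarily smooth or connected;
\item the category $\Qcoh(X)$ of quasi-coherent sheaves on a quasi-compact and quasi-separated scheme $X$.
\end{itemize}
Subgroups are closed subgroup schemes. Complexes are indexed cohomologically, and $Z^n(I)$ is the object of $n$-cocycles of a complex $I$.


\section{Preliminaries}\label{sec:prelims}

\subsection*{Gorenstein injective objects}

A complex $I$ of injective objects of $\mcC$ is \emph{totally acyclic} if it is acyclic and $\Hom(E,I)$ is acyclic for every injective object $E$. An object is \emph{Gorenstein injective} if it is isomorphic to $Z^0(I)$ for such a complex. We denote the class of these objects by $\GI$. We call a morphism \emph{stably zero} if it factors through an injective object.


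\subsection*{Approximations and cotorsion pairs}

A \emph{$\GI$-preenvelope} of $W$ is a morphism $g \colon W \to M$ with $M \in \GI$ through which every morphism from $W$ to an object of $\GI$ factors. It is an \emph{envelope} if, in addition, every endomorphism $h$ of $M$ with $hg = g$ is invertible.

A \emph{cotorsion pair} $(\mcX,\mcY)$ consists of two classes, each of which is the $\Ext^1$-orthogonal of the other. It is \emph{complete} if every object $W$ fits into exact sequences $0 \to Y \to X \to W \to 0$ and $0 \to W \to Y' \to X' \to 0$ with $X, X' \in \mcX$ and $Y, Y' \in \mcY$.


\subsection*{Homological dimensions}

The projective and injective dimensions $\pd(W)$ and $\id(W)$ are defined by the vanishing of $\Ext$. The \emph{Gorenstein injective dimension} $\Gid(W)$ is the least length of a coresolution of $W$ by objects of $\GI$. Following \cite[Def. 2.18]{EEG}, $\mcC$ is a \emph{Gorenstein category} if:
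\begin{itemize}
\item an object has finite projective dimension exactly when it has finite injective dimension;
\item there is a common bound for the finite values of these two dimensions;
\item $\mcC$ has a generator of finite projective dimension.
\end{itemize}

The next lemma is standard.

\begin{lemma}\label{lem:basic}
The following assertions hold in $\mcC$:
\begin{enumerate}
\item Every Gorenstein injective object is a quotient of an injective object.
\item If $\pd(V) < \infty$ and $M \in \GI$, then every morphism $V \to M$ is stably zero.
\item If $\Gid(W) < \infty$, then $W$ has a $\GI$-preenvelope.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M = Z^0(I)$ with $I$ totally acyclic. We use the exact sequences
\[
0 \to Z^{n-1}(I) \to I^{n-1} \to Z^n(I) \to 0.
\]
\begin{enumerate}
\item This is the case $n = 0$.

\item If $\pd(V) \leq d$, dimension shifting gives
\[
\Ext^1(V,Z^{-1}(I)) \cong \Ext^{d+1}(V,Z^{-1-d}(I)) = 0.
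\]
Hence every morphism $V \to M$ lifts to $I^{-1}$.

\item By Auslander-Buchweitz approximation \cite{AB}, there is an exact sequence $0 \to W \to N \to K \to 0$ with $N \in \GI$ and $\id(K) < \infty$. In this generality, the statement is the dual of Estrada, Mendoza and P\'erez's \cite[Prop. 2.9 (4)]{EMP}, with both classes equal to the class of injective objects. Total acyclicity gives $\Ext^{i}(E,M) = 0$ for $i \geq 1$ and $E$ injective. Dimension shifting along a finite injective coresolution of $K$ then yields $\Ext^1(K,M) = 0$. As $M \in \GI$ was arbitrary, $W \to N$ is a preenvelope. \qedhere
\end{enumerate}
\end{proof}


\section{Obstructed objects}\label{sec:obstruction}

A single morphism from $W$ to a Gorenstein injective object always becomes stably zero after composition with a suitable epimorphism onto $W$. The same is true for finitely many morphisms at once. All of our counterexamples come from its failure for infinitely many.

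\begin{definition}\label{def:obstructed}
Let $(f_j \colon W \to M_j)_{j \in J}$ be a set of morphisms in $\mcC$ with $M_j \in \GI$ for every $j$. We say that $W$ is \textbf{obstructed} by this family if there is no epimorphism $q \colon V \to W$ such that $f_j q$ is stably zero for every $j \in J$.
\end{definition}

\begin{proposition}\label{prop:obstruction}
Suppose that $W$ is obstructed by $(f_j \colon W \to M_j)_{j \in J}$. Then:
\begin{enumerate}
\item $W$ has no $\GI$-preenvelope, and $\Gid(W) = \infty$.
\item $\prod_j M_j$ is not a quotient of an injective object. In particular, it is not Gorenstein injective.
\item If $I_j$ is a totally acyclic complex with $Z^0(I_j) = M_j$, then $\prod_j I_j$ is not acyclic.
\item $\GI$ is neither the right half of a cotorsion pair in $\mcC$, nor the class of fibrant objects of a model structure on $\mcC$.
\item $\mcC$ has no generator of finite projective dimension. In particular, it is not a Gorenstein category.
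\end{enumerate}
\end{proposition}

\begin{proof}
We first prove the following claim: \emph{if all the $f_j$ factor through one morphism $g \colon W \to M$, then $M$ is not a quotient of an injective object.}

Write $f_j = h_j g$, and suppose that $e \colon E \to M$ is an epimorphism with $E$ injective. Let $V$ be the pullback of $g$ and $e$, with projections $q \colon V \to W$ and $q' \colon V \to E$. Then $q$ is an epimorphism, and $f_j q = h_j e q'$ factors through $E$ for every $j$. This contradicts the hypothesis and proves the claim.
\begin{enumerate}
\item All the $f_j$ would factor through a preenvelope $W \to M$, and $M$ would be a quotient of an injective object by Lemma \ref{lem:basic} (1). The second assertion follows from Lemma \ref{lem:basic} (3).

\item Apply the claim to the morphism $W \to \prod_j M_j$ with components $f_j$.

\item Products commute with kernels, so $Z^0(\prod_j I_j) = \prod_j M_j$. By (2), this is not a quotient of the injective object $\prod_j I_j^{-1}$.

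\item By (2), it suffices to see that classes of these two kinds are closed under products. For fibrant objects this holds because they are characterized by a right lifting property. Now let $(\mcX,\mcY)$ be a cotorsion pair, and consider an exact sequence $0 \to \prod_j Y_j \to L \to X \to 0$ with $X \in \mcX$ and $Y_j \in \mcY$. Every projection $\prod_j Y_j \to Y_j$ extends to $L$, and these extensions together split the sequence. Hence $\prod_j Y_j \in \mcY$.

\item Given such a generator, some coproduct $V$ of copies of it maps onto $W$. We have $\pd(V) < \infty$, so Lemma \ref{lem:basic} (2) contradicts the hypothesis. \qedhere
\end{enumerate}
\end{proof}


\section{Representations of algebraic groups}\label{sec:groups}

In this section $G$ is an affine group scheme of finite type over $k$. Every $G$-module is the union of its finite-dimensional submodules. Consequently, direct sums of injective $G$-modules are injective, and $M$ is injective as soon as $\Ext^1_G(V,M) = 0$ for every finite-dimensional $V$. We shall use the following facts from Part I of Jantzen's book \cite{Jantzen}, where $H$ denotes a subgroup of $G$.
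\begin{enumerate}
\item[$\mathsf{(r1)}$] The functor $\ind_H^G$ is right adjoint to restriction and preserves injective modules (I.3.4, I.3.9). We have $\ind_H^G k = k[G]^H$, which we write as $k[G/H]$.

\item[$\mathsf{(r2)}$] If $E$ is injective, so is $E \otimes M$ for every $G$-module $M$. Every injective $G$-module is a direct sum of injective hulls of simple modules (I.3.10, I.3.16).

\item[$\mathsf{(r3)}$] $\Ext^i_G(V,M) \cong H^i(G,V^* \otimes M)$ if $V$ is finite-dimensional, and cohomology commutes with extension of the ground field (I.4.4, I.4.18).

\item[$\mathsf{(r4)}$] If $H$ is finite, then $\ind_H^G$ is exact, and injective $G$-modules restrict to injective $H$-modules (I.4.12, I.5.13).

\item[$\mathsf{(r5)}$] If $H$ is finite, then $\Rep(H)$ is the module category of the finite-dimensional self-injective algebra $k[H]^*$. So projective and injective $H$-modules coincide (I.8).
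\end{enumerate}


\subsection*{Induction from finite subgroups}

Finite subgroups provide a large supply of Gorenstein injective modules.

\begin{lemma}\label{lem:induction}
Let $H$ be a finite subgroup of $G$, and let $N$ be an $H$-module.
\begin{enumerate}
\item The $G$-module $\ind_H^G N$ is Gorenstein injective.
\item If a morphism of $G$-modules $V \to \ind_H^G N$ is stably zero, then its adjoint $V \to N$ factors through a projective $H$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\mathsf{(r4)}$ and $\mathsf{(r5)}$, every injective $G$-module $E$ is projective over $H$.
\begin{enumerate}
\item Splicing a projective resolution and an injective coresolution of $N$ gives an acyclic complex $T$ of injective $H$-modules with $Z^0(T) = N$. By $\mathsf{(r1)}$ and $\mathsf{(r4)}$, $\ind_H^G T$ is an acyclic complex of injective $G$-modules whose $0$-cocycles are $\ind_H^G N$. If $E$ is an injective $G$-module, then
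\[
\Hom_G(E,\ind_H^G T) \cong \Hom_H(E,T)
\]
is acyclic, because $E$ is projective over $H$.

\item The adjoint of a composite $V \to E \to \ind_H^G N$ factors through the restriction of $E$ to $H$. \qedhere
\end{enumerate}
\end{proof}


\subsection*{Groups containing the additive group}

Suppose that $k$ has characteristic $p > 0$. The Frobenius kernels $G_r$ are finite subgroups of $G$, and their formation commutes with field extensions and with passing to subgroups \cite[I.9]{Jantzen}.

\begin{lemma}\label{lem:growth}
If $G_{\kb}$ has a subgroup isomorphic to $\Ga$, then every nonzero finite-dimensional projective $G_r$-module has dimension at least $p^r$.
\end{lemma}

\begin{proof}
Extension of scalars preserves dimension and projectivity, so we may assume that $k = \kb$. Then $G_r$ contains $A := (\Ga)_r = \Spec k[t]/(t^{p^r})$. By $\mathsf{(r4)}$ and $\mathsf{(r5)}$, applied to $A \subseteq G_r$, projective $G_r$-modules are projective over $A$. The group $A$ is unipotent, so $k[A]^*$ is a local algebra. It has dimension $p^r$, and its projective modules are free.
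\end{proof}

\begin{theorem}\label{theo:bad}
Assume that $k$ has characteristic $p > 0$ and that $G_{\kb}$ has a subgroup isomorphic to $\Ga$. Let $s \colon W \to W_0$ be an epimorphism of $G$-modules with $W_0$ nonzero and finite-dimensional. Then $W$ is obstructed by the morphisms
\[
f_r \colon W \to \ind_{G_r}^G W_0, \qquad r \geq 1,
\]
adjoint to $s$. In particular, $W$ has no Gorenstein injective preenvelope, and the product of the Gorenstein injective modules $k[G/G_r]$ is not Gorenstein injective.
\end{theorem}

\begin{proof}
The targets of the $f_r$ are Gorenstein injective by Lemma \ref{lem:induction} (1). Suppose that $q \colon V \to W$ is an epimorphism such that every $f_r q$ is stably zero. Choose a finite-dimensional $G$-submodule $V_0 \subseteq V$ with $sq(V_0) = W_0$. Note that $V_0$ does not depend on $r$.

Now fix $r$, and let $\pi_r \colon P_r \to W_0$ be a projective cover of $W_0$ as a $G_r$-module. The adjoint of $f_r q$ is $sq$. By Lemma \ref{lem:induction} (2), $sq$ factors through a projective $G_r$-module, and hence through $\pi_r$. We thus obtain a $G_r$-linear map $u \colon V_0 \to P_r$ such that $\pi_r u$ is surjective. Since the kernel of $\pi_r$ is superfluous, $u$ is surjective. Lemma \ref{lem:growth} then gives
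\[
\dim V_0 \geq \dim P_r \geq p^r.
\]
This cannot hold for every $r$, so $W$ is obstructed. The remaining assertions follow from Proposition \ref{prop:obstruction}, taking $W = W_0 = k$ for the last one.
\end{proof}

\begin{example}\label{ex:groups}
Let $k$ have characteristic $p > 0$.
\begin{enumerate}
\item The category $\Rep(\Ga)$ is locally finite and has a single simple object $k$. The submodules $k[t^{p^r}]$ of the regular representation $k[t]$ are Gorenstein injective. Their product is not, and $k$ has no Gorenstein injective preenvelope.

\item Theorem \ref{theo:bad} applies to every smooth connected affine group that is not a torus (see the proof of Lemma \ref{lem:fdinjective}), and in particular to ${\rm GL}_n$ for $n \geq 2$. For such a group, every nonzero finite-dimensional representation has infinite Gorenstein injective dimension.
\end{enumerate}
\end{example}


\subsection*{The remaining groups}

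For the other groups, the class $\GI$ is either as small or as large as it can be.

\begin{proposition}\label{prop:char0}
If $k$ has characteristic zero, then $\Rep(G)$ has finite global dimension, and every Gorenstein injective $G$-module is injective.
\end{proposition}

\begin{proof}
The sequence
\[
0 \to k \to k[t] \xrightarrow{d/dt} k[t] \to 0
\]
is an injective coresolution of the trivial $\Ga$-module. By $\mathsf{(r2)}$, tensoring it with any module gives an injective coresolution of that module, so $H^i(\Ga,-) = 0$ for $i > 1$.

Let $U$ be the unipotent radical of $G$, and put $d = \dim U$. In characteristic zero, $G/U$ is linearly reductive, and $U$ is an iterated extension of $d$ copies of $\Ga$. The Lyndon-Hochschild-Serre spectral sequence \cite[I.6.6]{Jantzen} therefore gives $H^i(G,-) = 0$ for $i > d$. By $\mathsf{(r3)}$, every $G$-module has injective dimension at most $d$.

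Finally, if $I$ is an acyclic complex of injective modules, then $Z^0(I)$ is a $d$-th cosyzygy of $Z^{-d}(I)$. Hence it is injective.
\end{proof}

\begin{lemma}\label{lem:fdinjective}
If $G_{\kb}$ has no subgroup isomorphic to $\Ga$, then there is a nonzero finite-dimensional injective $G$-module.
\end{lemma}

\begin{proof}
Let $T$ be the reduced identity component of $G_{\kb}$. It is a smooth connected affine group. Every nontrivial smooth connected unipotent group over $\kb$ contains $\Ga$, so a Borel subgroup of $T$ has trivial unipotent part and is a torus. A smooth connected affine group with a nilpotent Borel subgroup equals that subgroup \cite[\S\S 10--11]{Borel}. Thus $T$ is a torus.

The quotient $G_{\kb}/T$ is a scheme of finite type and dimension zero. Hence the $G_{\kb}$-module $\ind_T^{G_{\kb}} \kb$, which is its coordinate ring, is nonzero and finite-dimensional. It is injective by $\mathsf{(r1)}$, because all $T$-modules are injective.

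Being finite-dimensional, this module has the form $Q \otimes_K \kb$, where $K$ is a finite extension of $k$ and $Q$ is a $G_K$-module. By $\mathsf{(r3)}$, $\Ext^1_{G_K}(V,Q) = 0$ for every finite-dimensional $G_K$-module $V$, so $Q$ is injective over $G_K$. Regarded as a $G$-module, $Q$ is still finite-dimensional. It is injective because the functor
\[
\Hom_G(-,Q) \cong \Hom_{G_K}(- \otimes_k K,Q)
\]
is exact.
\end{proof}

\begin{proposition}\label{prop:frobenius}
If $G_{\kb}$ has no subgroup isomorphic to $\Ga$, then $\Rep(G)$ has enough projective objects, projective and injective $G$-modules coincide, and every $G$-module is Gorenstein injective.
\end{proposition}

\begin{proof}
Let $Q$ be as in Lemma \ref{lem:fdinjective}, and set $B := Q \otimes Q^*$. Then $B \cong B^*$, and there are a monomorphism $k \to B$ and an epimorphism $B \to k$ of $G$-modules.

Let $V$ be a finite-dimensional $G$-module. By $\mathsf{(r2)}$, $B \otimes V$ is injective. It is also projective, since $\mathsf{(r2)}$ and $\mathsf{(r3)}$ give
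\[
\Ext^1_G(B \otimes V,M) \cong H^1(G,B \otimes V^* \otimes M) = 0
\]
for every $G$-module $M$.

As $B \otimes V$ maps onto $V$, every $G$-module is a quotient of a direct sum of modules of the form $B \otimes V$. Such a sum is both projective and injective. So there are enough projective modules, and all of them are injective. Conversely, the injective hull of a simple module $S$ is a direct summand of $B \otimes S$, so every injective module is projective by $\mathsf{(r2)}$.

It follows that, for any $G$-module, splicing a projective resolution and an injective coresolution gives a totally acyclic complex.
\end{proof}


\subsection*{The classification}

We can now put the three cases together.

\begin{corollary}\label{coro:classification}
For an affine group scheme $G$ of finite type over a field $k$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $k$ has characteristic zero, or $G_{\kb}$ has no subgroup isomorphic to $\Ga$.
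\item[(b)] Every $G$-module has a Gorenstein injective envelope.
\item[(c)] The trivial module $k$ has a Gorenstein injective preenvelope.
\item[(d)] The trivial module $k$ has finite Gorenstein injective dimension.
\item[(e)] $\GI$ is closed under countable products.
\item[(f)] $\GI$ is the right half of a complete cotorsion pair in $\Rep(G)$.
\item[(g)] $\Rep(G)$ is a Gorenstein category.
\end{enumerate}
\end{corollary}

\begin{proof} \
\begin{itemize}
\item (a) implies (b)--(g): In characteristic zero, Proposition \ref{prop:char0} shows that $\GI$ is the class of injective modules and that the global dimension is finite. Injective hulls are then envelopes, and $(\Rep(G),\GI)$ is a complete cotorsion pair. The other conditions are clear.

In the other case, Proposition \ref{prop:frobenius} shows that $\GI = \Rep(G)$. Identity maps are then envelopes, and the projective modules form a complete cotorsion pair with $\GI$. There is a projective generator, and a module of finite projective or injective dimension is both projective and injective. This gives (g), and the other conditions are again clear.

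\item Each of (b)--(g) implies (a): If (a) fails, then $k$ is obstructed by a countable family, by Theorem \ref{theo:bad}. Proposition \ref{prop:obstruction} shows that each of (b)--(g) fails. \qedhere
\end{itemize}
\end{proof}


\section{Quasi-coherent sheaves}\label{sec:schemes}

We now look for an obstructed sheaf on a scheme. The role of the Frobenius kernels will be played by a sequence of fat points of growing length.


\subsection*{The scheme}

Let $k$ be any field. For $j \geq 1$, set
\[
R_j := k[x,y]/(x^j,y^j) \qquad \text{and} \qquad P := \prod_{j \geq 1} R_j.
\]
A nonzero polynomial is nonzero in $R_j$ for all large $j$. So $k[x,y]$ embeds diagonally in $P$ and meets the ideal $\bigoplus_j R_j$ trivially. Consider the subring
\[
R := k[x,y] \oplus \bigoplus_{j \geq 1} R_j \subseteq P,
\]
and put $U := \Spec R$ and $Y := D(x) \cup D(y) \subseteq U$.

Each $R_j$ is a direct factor of $R$, and the quotient of $R$ by $\bigoplus_j R_j$ is $k[x,y]$. So the points of $U$ are those of the affine plane together with the isolated points $\Spec R_j$, and $U$ has dimension two. Since $x$ and $y$ are nilpotent in $R_j$, the open set $Y$ contains none of these isolated points. It is the punctured plane.

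\begin{definition}
We let $X$ be the scheme obtained by gluing two copies $U_1$ and $U_2$ of $U$ along the identity of $Y$.
\end{definition}

The scheme $X$ is quasi-compact and two-dimensional. It is quasi-separated because $Y$ is quasi-compact.


\subsection*{Gorenstein injective sheaves at the fat points}

Let $Z_j$ be the copy of $\Spec R_j$ inside $U_1$. It is open in $X$, and so is its complement $(U_1 \setminus Z_j) \cup U_2$. Hence
\begin{equation}\label{eqn:splitting}
\Qcoh(X) \simeq \Mod(R_j) \times \Qcoh(X \setminus Z_j).
\end{equation}
Let $M_j \in \Qcoh(X)$ correspond to $(R_j/xR_j,0)$ under this equivalence.

\begin{lemma}\label{lem:fatpoints}
The sheaf $M_j$ is Gorenstein injective. If a morphism $V \to M_j$ in $\Qcoh(X)$ is stably zero, then the induced map $\Gamma(Z_j,V) \to R_j/xR_j$ lifts to an $R_j$-linear map $\Gamma(Z_j,V) \to R_j$.
\end{lemma}

\begin{proof}
The ring $R_j$ is artinian and self-injective, so its projective and injective modules coincide. Therefore every $R_j$-module is Gorenstein injective, and a stably zero map to $R_j/xR_j$ lifts to $R_j$. Both assertions now follow from \eqref{eqn:splitting}, since injectivity, exactness and $\Hom$ are computed factor by factor.
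\end{proof}


\subsection*{A section that does not lift}

We regard $P$ as an $R$-module, and write $\widetilde{P}$ for the associated sheaf on $U$. Note that $P/xP = \prod_j R_j/xR_j$. The sheaf $\widetilde{P/xP}$ vanishes on $D(x)$, so its module of sections over $Y$ is the localization $(P/xP)_y$.

\begin{lemma}\label{lem:nolift}
The section $1/y$ is not in the image of $\Gamma(Y,\widetilde{P}) \to (P/xP)_y$.
\end{lemma}

\begin{proof}
Suppose that $\sigma \in \Gamma(Y,\widetilde{P})$ maps to $1/y$. Write $\sigma = a/x^n$ on $D(x)$ and $\sigma = b/y^n$ on $D(y)$, with $a, b \in P$ and $n \geq 1$. These expressions agree on $D(xy)$, so $(xy)^m(y^n a - x^n b) = 0$ for some $m \geq 0$. After replacing $(a,b,n)$ by $(x^m a,y^m b,n+m)$, we may assume that
\begin{equation}\label{eqn:cocycle}
y^n a = x^n b.
\end{equation}
Since $b/y^n = 1/y$ in $(P/xP)_y$, there is $l \geq 0$ such that
\begin{equation}\label{eqn:lift}
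y^l(b - y^{n-1}) \in xP.
\end{equation}

Take $j = n + l + 1$, and let $a_j, b_j \in R_j$ be the $j$-th components of $a$ and $b$. The monomials $x^\alpha y^\beta$ with $0 \leq \alpha, \beta < j$ form a basis of $R_j$. Both $y^{l+n-1}$ and $x^n y^{n-1}$ belong to this basis.

Comparing the coefficients of $y^{l+n-1}$ in \eqref{eqn:lift}, we see that the coefficient of $y^{n-1}$ in $b_j$ is $1$. Hence the coefficient of $x^n y^{n-1}$ in $x^n b_j$ is $1$. On the other hand, only monomials divisible by $y^n$ occur in $y^n a_j$. This contradicts \eqref{eqn:cocycle}.
\end{proof}


\subsection*{An obstructed sheaf}

Let $L := \mcO_U/x\mcO_U$. Multiplication by $y$ is an automorphism of $L|_Y$, because $L$ vanishes on $D(x)$. Define $F \in \Qcoh(X)$ by gluing a copy of $L$ on $U_1$ to a copy of $L$ on $U_2$, so that over $Y$ the generator $1$ of the second copy is identified with the section $1/y$ of the first. The sheaf $F$ is finitely presented.

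From now on we identify $F|_{U_1}$ with $L$. By construction, there is a section
\[
\tau \in \Gamma(U_2,F) \qquad \text{with} \qquad \tau|_Y = 1/y \in \Gamma(Y,L).
\]
We have $\Gamma(Z_j,F) = R_j/xR_j$. Let $f_j \colon F \to M_j$ be the morphism given under \eqref{eqn:splitting} by the identity of this module.

\begin{theorem}\label{theo:scheme}
The sheaf $F$ is obstructed by the family $(f_j)_{j \geq 1}$. In particular, $F$ has no Gorenstein injective preenvelope in $\Qcoh(X)$, and $\prod_j M_j$ is not Gorenstein injective.
\end{theorem}

\begin{proof}
The sheaves $M_j$ are Gorenstein injective by Lemma \ref{lem:fatpoints}. Suppose that $q \colon V \to F$ is an epimorphism in $\Qcoh(X)$ such that every $f_j q$ is stably zero. We examine $q$ on each of the two charts.
\begin{itemize}
\item On $U_1$: For every $j$, Lemma \ref{lem:fatpoints} provides an $R$-linear map
\[
\Gamma(U_1,V) \to \Gamma(Z_j,V) \to R_j
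\]
whose reduction modulo $x$ is induced by $f_j q$. Together, these maps define an $R$-linear map $\Gamma(U_1,V) \to P$. As $U_1$ is affine, it corresponds to a morphism of sheaves $\varphi \colon V|_{U_1} \to \widetilde{P}$.

Let $\rho \colon \widetilde{P} \to \widetilde{P/xP}$ be the projection, and let $\iota \colon L \to \widetilde{P/xP}$ be induced by the inclusion $R \subseteq P$. Then
\begin{equation}\label{eqn:square}
\rho \varphi = \iota \, q|_{U_1}.
\end{equation}
Indeed, it is enough to compare the two sides on sections over $U_1$, and there they agree in every factor of $P/xP = \prod_j R_j/xR_j$.

\item On $U_2$: Since $U_2$ is affine and $q$ is an epimorphism of quasi-coherent sheaves, there exists $v \in \Gamma(U_2,V)$ with $q(v) = \tau$.
\end{itemize}
The restriction $v|_Y$ is a section of $V$ over the open subset $Y$ of $U_1$, so we may apply $\varphi$ to it. By \eqref{eqn:square},
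\[
\rho\big(\varphi(v|_Y)\big) = \iota(\tau|_Y) = 1/y.
\]
This contradicts Lemma \ref{lem:nolift}, and so $F$ is obstructed. The remaining assertions follow from Proposition \ref{prop:obstruction}.
\end{proof}

Applying the other parts of Proposition \ref{prop:obstruction} to Theorems \ref{theo:bad} and \ref{theo:scheme}, we obtain the following consequences.

\begin{corollary}
Let $\mcC$ be either $\Qcoh(X)$, with $X$ as above, or $\Rep(G)$, with $G$ as in Theorem \ref{theo:bad}. Then:
\begin{enumerate}
\item The Gorenstein injective objects of $\mcC$ are not the right half of a cotorsion pair, and they are not the fibrant objects of a model structure on $\mcC$.
\item Some countable product of totally acyclic complexes of injective objects is not acyclic.
\item $\mcC$ has no generator of finite projective dimension.
\end{enumerate}
\end{corollary}


\end{document}
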